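\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\sig}{\boldsymbol{\sigma}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}{Remark}[section]
\allowdisplaybreaks

\begin{document}

\title[Navier--Stokes equations of a dense granular gas]
{Global strong solutions to the planar Navier--Stokes equations of a freely
cooling dense granular gas with large initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study planar flows of inelastic hard spheres, described by the granular
Navier--Stokes equations with Enskog transport coefficients and the
Carnahan--Starling law. The viscosities and the heat conductivity are
proportional to $\sqrt\theta$, and collisions remove energy at a rate
proportional to $\theta^{3/2}$. We prove that a unique global strong solution
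exists for $H^1$ data of any size, for any total mass and any strength of the
cooling. In particular, the clustering instability does not end in a
finite-time collapse.
\end{abstract}

\maketitle

\section{Introduction}

A granular gas is an assembly of macroscopic grains which lose energy whenever
they collide. Kinetic theory describes it by equations of Navier--Stokes type
with a cooling term \cite{Haff,JR,LSJC,GD}. For a flow which depends on a single
space variable $\xi$, they read
\begin{equation}\label{eul}
\begin{aligned}
&\rho_t+(\rho u_1)_\xi=0,\\
&\rho(u_{it}+u_1u_{i\xi})=(\lambda_iu_{i\xi}-\delta_{i1}p)_\xi,\qquad i=1,2,3,\\
&\tfrac32\rho(\theta_t+u_1\theta_\xi)+pu_{1\xi}
 =(k\theta_\xi)_\xi+\textstyle\sum_i\lambda_iu_{i\xi}^2-\Gamma .
\end{aligned}
\end{equation}
Here $\rho\in(0,1)$ is the volume fraction, $\uu=(u_1,u_2,u_3)$ the velocity and
$\theta>0$ the granular temperature; $\lambda_1$ is the longitudinal viscosity
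and $\lambda_2=\lambda_3$ the shear viscosity. In the usual model for nearly
elastic spheres \cite{JR}, the pressure and the cooling rate are
\begin{equation}\label{CS}
p=\rho\theta(1+c_1G),\quad \Gamma=c_2\rho G\theta^{3/2},\qquad
G=\rho g_0,\quad g_0=\frac{2-\rho}{2(1-\rho)^3},
\end{equation}
where $g_0$ is the Carnahan--Starling contact value \cite{CS}. Each of
$\lambda_1,\lambda_2,\lambda_3,k$ has the Enskog form
\begin{equation}\label{Ens}
\sqrt\theta\;g_0^{-1}\,(c_3+c_4G+c_5G^2),
\end{equation}
with its own constants. All the $c_j$ are positive, and $c_2$ measures the
inelasticity. Their values will play no role.

We pass to the Lagrangian mass coordinate $x$, put $v=1/\rho>1$, and absorb the
factor $\frac32$ into $\theta$. The system becomes
\begin{align}
&v_t=u_{1x},\label{e1}\\
&\uu_t=\sig_x, &&\sigma_i=\mu_i(v)\sqrt\theta\,u_{ix}-\delta_{i1}P(v)\theta,
\label{e2}\\
&\theta_t=q_x+\sig\cdot\uu_x-\Lambda(v)\theta^{3/2},
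&&q=\kappa(v)\sqrt\theta\,\theta_x .\label{e3}
\end{align}
We consider it on $\Omega=\mathbb R/M\mathbb Z$, where $M>0$ is the total mass,
with the initial condition
\begin{equation}\label{e4}
(v,\uu,\theta)|_{t=0}=(v_0,\uu_0,\theta_0).
\end{equation}

Much work has been devoted to the singularities of cooling flows. When the
system is large enough, the homogeneous cooling state is unstable and the gas
gathers into cold dense clusters \cite{GZ,Gar}. For a dilute gas ($g_0=1$,
$p=\rho\theta$), Efrati, Livne and Meerson \cite{ELM} observed numerically that
the density of a planar flow appears to blow up in finite time. In the absence of
viscosity and heat conduction, Fouxon, Meerson, Assaf and Livne \cite{FMAL} found
exact solutions whose density becomes infinite while the temperature drops to
zero; see also Rozanova \cite{Roz}. This is known as thermal collapse. Meerson,
Fouxon and Vilenkin \cite{MFV} found that heat diffusion arrests it in a reduced
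low Mach number model of channel flow. On the other hand, asymptotic and
numerical studies predict that it survives dissipation under gravity \cite{VMT}
and in two dimensions \cite{KLM}. For free planar flows, the collapse is expected
to be stopped by the transport terms or by the finite size of the grains. Puglisi,
Assaf, Fouxon and Meerson \cite{PAFM} examined these two effects numerically,
one at a time.

The rigorous large data theory concerns molecular gases, for which $\Gamma=0$.
It goes back to Kazhikhov and Shelukhin \cite{KS}, who treated constant
coefficients. A heat conductivity depending on the temperature was allowed in
\cite{Kaw,JK,WZ,PZ} and, for planar magnetohydrodynamics, in \cite{FHL}. When the
viscosity also depends on the temperature, the known theorems need a parameter
which is small or large in terms of the data. Liu, Yang, Zhao and Zou
\cite{LYZZ} took the adiabatic exponent close to one. Wang and Zhao \cite{WaZ}
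and Sun, Zhang and Zhao \cite{SZZ} took a viscosity proportional to
$\theta^\alpha$ with $\alpha$ small. Very recently, Li, Lu and Shang \cite{LLS}
and Chen \cite{Chen} treated fixed exponents at a high background temperature.

None of these regimes is available in \eqref{e1}--\eqref{e3}, where the exponent
is $\frac12$ and the gas keeps cooling. As far as we know, it has remained open
whether large solutions of this system stay regular. We show here that they do.

We use only the following properties of the coefficients. For some $m\ge3$, set
\[
\chi(v)=\frac1v+\frac1{(v-1)^m},\qquad v>1 .
\]
We assume that $\mu_i,\kappa,P,\Lambda\in C^2(1,\infty)$ and that, for some
$C_0\ge1$,
\begin{equation}\label{H}
C_0^{-1}\chi\le\mu_1,\mu_2,\mu_3,\kappa,P,\Lambda\le C_0\chi,\qquad P'\le0 .
\end{equation}
The model \eqref{CS}--\eqref{Ens} satisfies \eqref{H} with $m=3$. Indeed, up to
constant factors, $P=\rho(1+c_1G)$, $\Lambda=G$, and $\mu_i,\kappa$ have the form
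$\rho g_0^{-1}(c_3+c_4G+c_5G^2)$. Since $g_0$ is comparable to $1+G$, all of them
are comparable to $G$, hence to $\chi$. Moreover, $P$ increases with $\rho$.

\begin{Theorem}\label{main}
Let $M>0$ and assume \eqref{H} with $m\ge3$. Let
$(v_0,\uu_0,\theta_0)\in H^1(\Omega)$ satisfy $\min v_0>1$ and $\min\theta_0>0$.
Then \eqref{e1}--\eqref{e4} has a unique global solution such that, for every
$T>0$ and some constant $C_T$,
\begin{equation}\label{class}
\begin{aligned}
&(v,\uu,\theta)\in C([0,T];H^1),\qquad v_t\in L^2(0,T;H^1),\\
&(\uu,\theta)\in L^2(0,T;H^2),\qquad(\uu_t,\theta_t)\in L^2(0,T;L^2),\\
&1+C_T^{-1}\le v\le C_T,\qquad C_T^{-1}\le\theta\le C_T
 \quad\text{on }\Omega\times[0,T].
\end{aligned}
\end{equation}
Moreover, there is a constant $C$ independent of $t$ such that
\begin{equation}\label{growth}
\int_\Omega\frac{dx}{(v(x,t)-1)^{m-1}}
+\int_0^t\!\!\int_\Omega\chi(v)\sqrt\theta\,dx\,ds\le C\exp(Ct^{2/3}).
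\end{equation}
\end{Theorem}

The theorem differs from the results quoted above in two respects. First, it
allows cooling of any strength and any mass, so that it covers the unstable
regime in which clusters form. The entropy of the gas is then not monotone, and
the usual entropy estimate is lost. Second, the viscosity vanishes at
$\theta=0$, and no parameter is adjusted to the data. The second integral in
\eqref{growth} is comparable to the number of collisions up to time $t$. Thus
\eqref{growth} also excludes the continuum analogue of inelastic collapse.

\begin{Remark}
The theorem holds as well on an interval with insulated walls, where
$u_1=\theta_x=0$ and either $u_2=u_3=0$ or $u_{2x}=u_{3x}=0$, provided that the
data satisfy the Dirichlet conditions. It suffices to extend the data by odd or
even reflection. The symmetry persists by uniqueness.
\end{Remark}

\begin{Remark}
The condition $m\ge3$ is used only in \eqref{m3}, and the Carnahan--Starling
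exponent is exactly the endpoint. We make no claim for closures with a weaker
pole, such as the usual one for disks ($m=2$), or for the dilute model. Nor do we
include the corrections of \cite{GD} which vanish in the elastic limit, such as
a heat flux proportional to the density gradient.
\end{Remark}

Let us describe the proof. When the viscosity does not depend on $\theta$, the
density is controlled through the time integral of the stress $\sigma_1$
\cite{KS}. Here one needs the time integral of $\sigma_1/\sqrt\theta$, which is
not the flux of a conservation law. We recover it as the diagonal value of the
flux of a bounded function of \emph{two} fluid particles (Lemma \ref{Lpair}).
Integrating this function over nearby pairs gives an interaction functional in
the spirit of Glimm \cite{Gl} and Bony \cite{Bo}. Together with the energy
balance, it bounds the entropy lost by cooling (Lemma \ref{Lcoll}). Integrating
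it over reflected and translated pairs gives pointwise bounds for $v$
(Lemma \ref{Lv}). Finally, if $\Theta$ is the maximal temperature, we bound the
$H^1$ norm of $\theta$ by $\exp(C\sqrt\Theta\ln\Theta)$, and $\Theta$ by the
logarithm of that norm. These two bounds close.

We end the introduction with two facts about linear equations. We include the
proofs because the dependence on the upper bound of the coefficient matters.

\begin{Lemma}\label{lin}
Let $Q=\Omega\times(t_1,t_2)$ with $\tau=t_2-t_1\le1$. Let
$a\in L^\infty(t_1,t_2;H^1)$ satisfy $0<\underline a\le a\le\bar a$, where
$\bar a\ge1$. Let $z\in C([t_1,t_2];L^2)\cap L^2(t_1,t_2;H^1)$ solve
$z_t=(az_x-f)_x$, with $z(t_1)\in H^1$. Then the following hold with
$C=C(\underline a,M)$.

{\rm(i)} $\|z\|_{L^\infty(Q)}\le\|z(t_1)\|_{L^\infty}
+C\tau^{1/30}\|f/\sqrt a\|_{L^{10/3}(Q)}$.

{\rm(ii)} If $f=0$, then for all $x_0$ and $0<r\le1$,
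\[
\int_{x_0-r}^{x_0+r}|z_x(x,t_2)|\,dx\le
C\sqrt{\bar a}\,\big(r/\sqrt\tau\big)^{\underline a/\bar a}\|z_x(t_1)\|_{L^1}.
\]
\end{Lemma}

\begin{proof}
(i) We use the truncation method of De Giorgi and Stampacchia. Let
$N=\|f/\sqrt a\|_{L^{10/3}(Q)}$. For $k\ge\|z(t_1)\|_{L^\infty}$, let $\phi(k)$
be the measure of $\{z>k\}\subset Q$. Test the equation with $(z-k)_+$ and use
$\|\cdot\|_{L^6}^6\le C\|\cdot\|_{L^2}^4\|\cdot\|_{H^1}^2$. This gives
\[
\|(z-k)_+\|_{L^6(Q)}^2\le C\iint_{\{z>k\}}\frac{f^2}{a}\le CN^2\phi(k)^{2/5}.
\]
Hence $\phi(l)\le CN^6(l-k)^{-6}\phi(k)^{6/5}$ for $l>k$. By Stampacchia's
iteration lemma \cite[Ch.~II, Lemma B.1]{KiS}, $\phi$ vanishes at
$\|z(t_1)\|_{L^\infty}+CN|Q|^{1/30}$. The same argument applies to $-z$.

(ii) Now $z\in C([t_1,t_2];H^1)\cap L^2(t_1,t_2;H^2)$, and $Z=z_x$ solves
$Z_t=(aZ)_{xx}$. Regard $Z$ as a periodic function on $\mathbb R$, and set
\[
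\gamma=\underline a/\bar a,\qquad s=t_2+r^2-t,\qquad
\psi=s^{-\gamma/2}\exp\Big(-\frac{(x-x_0)^2}{4\bar as}\Big).
\]
Then
\[
\psi_t+a\psi_{xx}=\Big[\frac{\gamma-a/\bar a}{2s}
-\frac{(x-x_0)^2}{4\bar as^2}\Big(1-\frac a{\bar a}\Big)\Big]\psi\le0 .
\]
Test the equation for $Z$ with $\beta'(Z)\psi$, where
$\beta(Z)=\sqrt{Z^2+\varepsilon^2}$. Since
$-(aZ)_x\beta''Z_x\le a_x^2Z^2\beta''/(4a)\le\varepsilon a_x^2/(4a)$, the limit
$\varepsilon\to0$ yields
\[
\frac d{dt}\int_{\mathbb R}|Z|\psi\,dx
\le\int_{\mathbb R}|Z|(\psi_t+a\psi_{xx})\,dx\le0 .
\]
At time $t_2$ we have $\psi\ge e^{-1/4}r^{-\gamma}$ for $|x-x_0|\le r$. At time
$t_1$ we have $\tau\le s\le2$, so that
$\sum_{j\in\mathbb Z}\psi(x+jM,t_1)\le C\sqrt{\bar a}\,\tau^{-\gamma/2}$. This
proves (ii).
\end{proof}

\section{Proof of Theorem \ref{main}}

Local existence and uniqueness in the class \eqref{class} follow from the usual
iteration. One computes $v$ from \eqref{e1}, freezes the coefficients and the
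sources, and solves scalar equations $z_t=(az_x)_x+f$. Since
$\|z_x\|_{L^\infty}^2\le2\|z_x\|_{L^2}\|z_{xx}\|_{L^2}$, these satisfy
\[
\frac d{dt}\|z_x\|_{L^2}^2+(\min a)\|z_{xx}\|_{L^2}^2
\le C\|a_x\|_{L^2}^4\|z_x\|_{L^2}^2+C\|f\|_{L^2}^2 .
\]
By the same interpolation inequality, $\uu_x$ and $\theta_x$ are small in
$L^2_tL^\infty_x$ on short time intervals. The iteration therefore preserves a
ball of $L^\infty_tH^1_x\cap L^2_tH^2_x\cap H^1_tL^2_x$ and contracts in
$L^\infty_tL^2_x\cap L^2_tH^1_x$. The existence time depends only on the $H^1$
norm of the data and on positive lower bounds for $v_0-1$ and $\theta_0$.

Let $[0,T)$ be the maximal interval of existence. We must show that these
quantities remain under control as $t\to T$ if $T<\infty$. Integrals without a
domain are taken over $\Omega$, and differential identities hold for almost every
$t$. We write
\[
w=\sqrt\theta,\qquad U=(\uu,w),\qquad \nu=\chi(v)w,\qquad
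h=\nu\Big(1+\frac{|U_x|^2}{w^2}\Big),\qquad H(t)=\int h\,dx .
\]
Thus $\nu$ is comparable to the collision frequency, and $h-\nu$ to the entropy
production. We also set
\[
\ell(v)=\int_2^v\mu_1(s)\,ds,\qquad\Pi(v)=\int_2^vP(s)\,ds,\qquad
g=\frac{\sigma_1}{w}.
\]
By \eqref{H}, $\ell$ is an increasing bijection of $(1,\infty)$ onto $\mathbb R$.
Moreover,
\begin{equation}\label{elem}
\ell(v),\ \Pi(v)\le Cv-c(v-1)^{1-m},\qquad|\chi'|\le C\chi^2,
\end{equation}
where the last inequality follows from $(v-1)^{-1}\le2\chi$. Equation \eqref{e1}
gives
\begin{equation}\label{ell}
\ell(v)_t=g+Pw .
\end{equation}

\begin{Lemma}\label{Lbasic}
We have $\int v\,dx=\int v_0\,dx$ and
\begin{equation}\label{energy}
\int\Big(\theta+\frac{|\uu|^2}2\Big)dx+\int_0^t\!\!\int\Lambda w^3\,dx\,ds
=\int\Big(\theta_0+\frac{|\uu_0|^2}2\Big)dx .
\end{equation}
With $C_1=C_0(1+C_0^2)$, the entropy $\mathcal S=\int(\ln\theta+\Pi(v))\,dx$
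satisfies
\begin{equation}\label{entropy}
H\le C_0\frac{d\mathcal S}{dt}+C_1\int Pw\,dx .
\end{equation}
\end{Lemma}

\begin{proof}
The first two identities follow by integrating the equations. Dividing
\eqref{e3} by $\theta$, we find
\[
\frac{d\mathcal S}{dt}
=\int\Big(\frac{\sum_i\mu_iu_{ix}^2+4\kappa w_x^2}{w}-\Lambda w\Big)dx
\ge C_0^{-1}\int(h-\nu)\,dx-C_0\int\nu\,dx .
\]
Since $\nu\le C_0Pw$, this implies \eqref{entropy}.
\end{proof}

We now introduce the two-particle function. Equations \eqref{e2} and \eqref{e3}
can be written as $U_t=F_x+S$, where
\[
F=(\sig,\ \kappa ww_x),\qquad
S=\Big(\mathbf 0,\ \kappa w_x^2+\frac{\sig\cdot\uu_x}{2w}
-\frac{\Lambda w^2}{2}\Big).
\]
By \eqref{H} and the definition of $h$,
\begin{equation}\label{FS}
|U_x|\le w\sqrt{h/\nu},\qquad|F|\le Cw\sqrt{\nu h},\qquad|S|\le Cwh .
\end{equation}
For two states $U$ and $\tilde U$, let
\[
\eta(U,\tilde U)=\frac{2(u_1-\tilde u_1)}
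{\sqrt{(u_1-\tilde u_1)^2+(w+\tilde w)^2}} .
\]
Omitting the variable $t$, define
\[
E(x,y)=\eta(U(x),U(y)),\qquad\Phi(x,y)=\nabla_U\eta(U(x),U(y))\cdot F(x).
\]
We denote by $\partial_1,\partial_2$ the derivatives with respect to the first
and second arguments, and we abbreviate $\chi(v(x))$ to $\chi(x)$.

\begin{Lemma}\label{Lpair}
We have $|E|\le2$ and $\Phi(x,x)=g(x)$. With $C$ depending only on $C_0$,
\begin{align}
&|E_t(x,y)-\partial_1\Phi(x,y)+\partial_1\Phi(y,x)|\le C(h(x)+h(y)),\label{p1}\\
&|\Phi(x,y)|\le C\sqrt{\nu(x)h(x)},\label{p2}\\
&|\Phi(x,y)-g(x)|\le C\min\Big\{1,\frac{|U(y)-U(x)|}{w(x)}\Big\}
 \sqrt{\nu(x)h(x)},\label{p3}\\
&|\partial_2\Phi(x,y)|\le C\sqrt{\chi(x)/\chi(y)}\,\sqrt{h(x)h(y)} .\label{p4}
\end{align}
\end{Lemma}

\begin{proof}
The function $\eta$ is smooth and homogeneous of degree zero in
$(u_1-\tilde u_1,w+\tilde w)$. Its derivatives of order $j=1,2$ are therefore
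bounded by $C(w+\tilde w)^{-j}$. Also, $\nabla_U\eta=(1/w,0,0,0)$ when
$\tilde U=U$. Together with \eqref{FS} and the mean value theorem, this gives
$\Phi(x,x)=g(x)$, \eqref{p2} and \eqref{p3}.

Since $\eta$ is antisymmetric,
\[
E_t(x,y)=\nabla_U\eta(U(x),U(y))\cdot U_t(x)-\nabla_U\eta(U(y),U(x))\cdot U_t(y).
\]
The first term equals
$\partial_1\Phi(x,y)-\nabla_U^2\eta\,[U_x,F]+\nabla_U\eta\cdot S$, and the last
two summands are bounded by $Ch(x)$ in view of \eqref{FS}. The second term is
treated in the same way. This proves \eqref{p1}. Finally,
\[
|\partial_2\Phi(x,y)|\le\frac{C|F(x)||U_x(y)|}{(w(x)+w(y))^2}
\le\frac{Cw(x)^{3/2}w(y)^{1/2}}{(w(x)+w(y))^2}
\sqrt{\frac{\chi(x)}{\chi(y)}}\sqrt{h(x)h(y)},
\]
which gives \eqref{p4}.
\end{proof}

The next lemma replaces the entropy estimate and proves \eqref{growth}.

\begin{Lemma}\label{Lcoll}
There is a constant $C$, depending only on $C_0$, $m$, $M$ and the data, such
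that for all $t<T$,
\[
\int(v-1)^{1-m}dx+\int_0^tH\,ds\le C\exp(Ct^{2/3}).
\]
\end{Lemma}

\begin{proof}
Let $\delta=M/n\le1$, where the integer $n$ will be chosen below. For
$j\in\mathbb Z$, put $I_j=[j\delta,(j+1)\delta]$. Define a strictly increasing
function $\zeta(\cdot,t)$ on $\mathbb R$ by
\[
b=\chi(v)^{-1/3},\qquad B_j(t)=\int_{I_j}b\,dx,\qquad
\zeta(x,t)=j+\frac1{B_j}\int_{j\delta}^xb\,dy\quad(x\in I_j).
\]
By \eqref{elem} and \eqref{FS}, $|b_t|\le Cb\chi|u_{1x}|\le Cb\sqrt{\nu h}$.
Hence $|\zeta_t|\le2B_j^{-1}\int_{I_j}|b_t|\le C\int_{I_j}\zeta_x\sqrt{\nu h}$
on $I_j$, and
\begin{equation}\label{zt}
\int|\zeta_t|\,dx\le C\int\zeta_x\sqrt{\nu h}\,dx .
\end{equation}

Consider the kernel and the functional
\[
K(x,y)=\operatorname{sgn}(x-y)\big(1-|\zeta(x)-\zeta(y)|\big)_+,\qquad
\mathcal Q=\int_0^M\!\!\int_{\mathbb R}KE\,dx\,dy .
\]
The kernel is antisymmetric and vanishes for $|x-y|\ge2\delta$, so that
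$|\mathcal Q|\le8M$. All integrands below are invariant under
$(x,y)\mapsto(x+M,y+M)$, so the roles of $x$ and $y$ may be exchanged. We have
$|K_t|\le|\zeta_t(x)|+|\zeta_t(y)|$. Thus \eqref{p1} and \eqref{zt} give
\[
\Big|\frac{d\mathcal Q}{dt}
-2\int_0^M\!\!\int_{\mathbb R}K\,\partial_1\Phi\,dx\,dy\Big|
\le C\delta\Big(H+\int\zeta_x\sqrt{\nu h}\,dx\Big).
\]
As a function of $x$, the kernel jumps by $2$ at $x=y$. Therefore
\[
\int_{\mathbb R}K\,\partial_1\Phi\,dx
=-2g(y)+\int_{\{|\zeta(x)-\zeta(y)|<1\}}\zeta_x(x)\Phi(x,y)\,dx .
\]
We estimate the last term by \eqref{p2}, integrating first in $y$. Using
$\zeta_x\sqrt{\nu h}\le h+\zeta_x^2\nu$ and \eqref{ell}, we arrive at
\begin{equation}\label{virial}
\int Pw\,dx\le\frac d{dt}\Big(\int\ell(v)\,dx+\frac{\mathcal Q}4\Big)
+C_2\delta\Big(H+\int\zeta_x^2\nu\,dx\Big),
\end{equation}
where $C_2$ depends only on $C_0$ and $m$.

Fix $n$ so large that $C_1C_2\delta\le\frac12$, and let
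\[
\mathcal Y=C_3-C_0\mathcal S-C_1\Big(\int\ell(v)\,dx+\frac{\mathcal Q}4\Big).
\]
By \eqref{elem}, Lemma \ref{Lbasic} and $\ln\theta\le\theta$, we can choose the
constant $C_3$ so that
\begin{equation}\label{Ylow}
\mathcal Y\ge1+c\int(v-1)^{1-m}dx .
\end{equation}
Inserting \eqref{virial} into \eqref{entropy} gives
\begin{equation}\label{Yineq}
\frac{d\mathcal Y}{dt}+\frac12H\le\frac12\int\zeta_x^2\chi w\,dx
\le\frac12\Big(\int\chi w^3dx\Big)^{1/3}\Big(\int\chi\zeta_x^3\,dx\Big)^{2/3}.
\end{equation}
On $I_j$ we have $\chi\zeta_x^3=B_j^{-3}$, and H\"older's inequality gives
$\delta^3\le B_j^2\int_{I_j}\chi^{2/3}dx$. Consequently,
\begin{equation}\label{m3}
\Big(\int\chi\zeta_x^3\,dx\Big)^{2/3}\le\delta^{2/3}\sum_{j=0}^{n-1}B_j^{-2}
\le\delta^{-7/3}\int\chi^{2/3}dx\le C\mathcal Y .
\end{equation}
The last step uses \eqref{Ylow} and $2m/3\le m-1$, that is, $m\ge3$. By
\eqref{energy} and \eqref{H},
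\[
\int_0^t\Big(\int\chi w^3dx\Big)^{1/3}ds\le Ct^{2/3}.
\]
The lemma now follows from \eqref{Ylow}--\eqref{m3} and Gronwall's inequality.
\end{proof}

From now on we suppose that $T<\infty$. By Lemma \ref{Lcoll}, $H\in L^1(0,T)$.

\begin{Lemma}\label{Lv}
There are constants $1<\underline v<\bar v<\infty$ such that
$\underline v\le v\le\bar v$ on $\Omega\times[0,T)$.
\end{Lemma}

\begin{proof}
Put $L=4M+5$. In this proof $\delta\le\min\{1,M/4\}$ is a new length, to be
chosen at the end. The constants $C$, including those implied by $O(\cdot)$,
depend only on $C_0$, $m$ and $M$. In Steps 1--3 we consider times at which
\begin{equation}\label{boot}
|\ell(v(x))-\ell(v(y))|\le L\qquad\text{whenever }|x-y|\le\delta .
\end{equation}
Since $|(\ln\chi)'|\le C\ell'$ by \eqref{elem}, we then have
$\chi(x)\le C\chi(y)$ for $|x-y|\le2\delta$.

\emph{Step 1: local bounds.} Let
\[
D(x)=\min\Big\{1,\ \max_{|y-x|\le2\delta}\frac{|U(y)-U(x)|}{w(x)}\Big\}.
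\]
We claim that, for every $x$,
\begin{equation}\label{D}
\nu D^2\le C\delta H,\qquad\nu\le CH/\delta,\qquad\nu D\le CH .
\end{equation}
If $D(x)>0$, let $y$ be a point nearest to $x$ at which
$|U(y)-U(x)|=\frac12D(x)w(x)$. Then $|y-x|\le2\delta$, and $w\le\frac32w(x)$
between $x$ and $y$. As $|U_x|^2\le wh/\chi$, we get
\[
\tfrac14D(x)^2w(x)^2\le2\delta\Big|\int_x^y|U_x|^2\Big|
\le C\delta\,\frac{w(x)}{\chi(x)}\,H .
\]
This is the first inequality. It implies the second one if $D(x)>\frac12$. If
$D(x)\le\frac12$, then $h\ge\nu\ge c\,\nu(x)$ on $[x,x+\delta]$, and the second
inequality follows by integration. The third one is the geometric mean of the
first two.

By \eqref{p3}, \eqref{p4} and \eqref{D}, for $|x-y|\le2\delta$,
\begin{equation}\label{loc}
|\Phi(x,y)-g(x)|\le C\sqrt{\delta Hh(x)},\qquad
|\partial_2\Phi(x,y)|\le C(h(x)+h(y)).
\end{equation}

\emph{Step 2: reflected pairs.} Let
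\[
\bar g(x)=\frac1{2\delta}\int_{x-\delta}^{x+\delta}g\,dy,\qquad
\mathcal A(x)=\int_0^\delta\Big(1-\frac s\delta\Big)E(x+s,x-s)\,ds,
\]
so that $|\mathcal A|\le1$. By \eqref{p1} and the second bound in \eqref{loc},
\[
E_t(x+s,x-s)=\frac d{ds}\big[\Phi(x+s,x-s)+\Phi(x-s,x+s)\big]
+O\big(h(x+s)+h(x-s)\big).
\]
We integrate by parts in $s$. The boundary term at $s=0$ is $-2g(x)$. In the
remaining integral we replace $\Phi(x\pm s,x\mp s)$ by $g(x\pm s)$. By
\eqref{loc}, the error is at most
$C\delta^{-1}\int_{x-\delta}^{x+\delta}\sqrt{\delta Hh}\,dy\le CH$. Thus
\begin{equation}\label{refl}
\mathcal A_t(x)=2\bar g(x)-2g(x)+O(H).
\end{equation}

\emph{Step 3: translated pairs.} Fix $x_0$ and $x_1=x_0+s$ with $|s|\le\delta$.
Let $\psi$ be a function on $\Omega$ such that
\[
\psi'=\frac1M-\frac1{2\delta}\mathbf 1_{[x_0-\delta,x_0+\delta]},\qquad
|\psi|\le1 .
\]
Note that $\|\psi'\|_{L^2}^2\le1/(2\delta)$. Put
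$\mathcal B=\int\psi(x)E(x+s,x)\,dx$, so that $|\mathcal B|\le2M$. As in Step 2,
\[
E_t(x+s,x)=\frac d{dx}\big[\Phi(x+s,x)-\Phi(x,x+s)\big]+O\big(h(x+s)+h(x)\big).
\]
Integration by parts, \eqref{loc} and the Cauchy--Schwarz inequality give
\[
\frac{d\mathcal B}{dt}=-\int\psi'(x)\big(g(x+s)-g(x)\big)dx+O(H)
=\bar g(x_1)-\bar g(x_0)+O(H).
\]
Let $\mathcal C=\mathcal B+\frac12\mathcal A(x_0)-\frac12\mathcal A(x_1)$. In
view of \eqref{refl},
\begin{equation}\label{gdiff}
g(x_1)-g(x_0)=\frac{d\mathcal C}{dt}+O(H),\qquad|\mathcal C|\le2M+1 .
\end{equation}

Now let $f(t)=\ell(v(x_1,t))-\ell(v(x_0,t))$. When $f>0$, we have
$v(x_1)>v(x_0)$, and hence $P(v(x_1))\le P(v(x_0))$. By \eqref{D},
\[
(Pw)(x_1)-(Pw)(x_0)\le P(v(x_1))\big(w(x_1)-w(x_0)\big)
\le C_0(\nu D)(x_1)\le CH .
\]
It follows from \eqref{ell} and \eqref{gdiff} that
\begin{equation}\label{fineq}
\frac{df}{dt}\le\frac{d\mathcal C}{dt}+C_4H\qquad\text{when }f>0,
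\end{equation}
where $C_4$ does not depend on $\delta$, $x_0$ or $x_1$.

\emph{Step 4: conclusion.} First choose $t_0<T$ such that
$C_4\int_{t_0}^TH\,dt\le1$. Then choose $\delta$ so small that \eqref{boot} holds
at time $t_0$ with $1$ in place of $L$. Suppose that \eqref{boot} holds on
$[t_0,t]$ and that $f(t)>1$. Integrating \eqref{fineq} from the last earlier time
at which $f=1$, we obtain
\[
f(t)\le1+2(2M+1)+1=L-1 .
\]
Since $x_0$ and $x_1$ are arbitrary, \eqref{boot} holds at time $t$ with $L-1$ in
place of $L$. By continuity, \eqref{boot} holds on all of $[t_0,T)$. At each time,
$v$ takes the value $M^{-1}\int v_0\,dx>1$ at some point. Hence $\ell(v)$ is
bounded on $\Omega\times[t_0,T)$, and the lemma follows.
\end{proof}

By Lemma \ref{Lv}, the coefficients in \eqref{H} stay between two positive
constants, and their derivatives stay bounded. In the rest of the paper, $C$ and
$c$ may depend on the solution and on $T$, but they are uniform as $t\to T$.

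\begin{Lemma}\label{Lexp}
There is $\varepsilon>0$ such that, on $[0,T)$,
\[
\theta\ge c,\qquad\int_0^T\!\!\int w^5dx\,dt\le C,\qquad|\uu|\le C,\qquad
\int e^{\varepsilon\theta}dx\le C .
\]
\end{Lemma}

\begin{proof}
Since $\sig\cdot\uu_x\ge-P^2\theta^{3/2}/(4\mu_1)$, we have
$\theta_t-q_x\ge-C\theta^{3/2}$. Let
$\underline\theta(t)=e^{-Ct}\min\{1,\min\theta_0\}$. Testing with
$(\underline\theta-\theta)_+$ shows that $\theta\ge\underline\theta$.

Next, \eqref{energy} gives
\[
\|w\|_{L^\infty}^{3/2}\le C+\frac32\int w^{1/2}|w_x|\,dx
\le C+C\Big(\int w^2dx\Big)^{1/2}\Big(\int\frac{w_x^2}{w}dx\Big)^{1/2}
\le C+CH^{1/2}.
\]
Hence
\begin{equation}\label{w3}
\int_0^T\|w\|_{L^\infty}^3dt\le C,
\end{equation}
and the bound for $w^5$ follows from \eqref{energy}. Each $u_i$ solves the
equation of Lemma \ref{lin} with $a=\mu_iw\ge c$ and $f=\delta_{i1}P\theta$. Here
$|f/\sqrt a|^{10/3}\le Cw^5$. Applying part (i) on finitely many time intervals,
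we get $|\uu|\le C$.

Finally, let $\varphi=1+\varepsilon|\uu|^2$, with $\varepsilon$ so small that
$\varphi\le\frac32$. We drop the cooling term and integrate by parts to obtain
\[
\frac d{dt}\int\varphi e^{\varepsilon\theta}dx
\le-\varepsilon\int e^{\varepsilon\theta}\Big[(2-\varphi)\sig\cdot\uu_x
+\varepsilon\varphi q\theta_x+2\varepsilon q\,\uu\cdot\uu_x
+2\varepsilon\theta_x\,\uu\cdot\sig\Big]dx .
\]
With constants independent of $\varepsilon$, the bracket is at least
\[
w\big(c|\uu_x|^2+c\varepsilon\theta_x^2-C\varepsilon|\theta_x||\uu_x|
-Cw|\uu_x|-C\varepsilon w|\theta_x|\big).
\]
For small $\varepsilon$ this is bounded below by $-Cw^3$. Gronwall's inequality
and \eqref{w3} complete the proof.
\end{proof}

Fix $T'\in(T/2,T)$ and put
\[
\Theta=\max\Big\{2,\ \max_{\Omega\times[0,T']}\theta\Big\},\qquad
\omega(r)=\max_{T/2\le t\le T'}\ \max_{|x-y|\le r}|\uu(x,t)-\uu(y,t)| .
\]
The constants below do not depend on $T'$.

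\begin{Lemma}\label{Losc}
For $0<r\le1$ and $0<\tau\le\min\{1/2,T/4\}$,
\[
\omega(r)\le C\tau^{1/30}+C\Theta^{1/4}\tau^{-3/2}\,r^{c/\sqrt\Theta}.
\]
\end{Lemma}

\begin{proof}
Let $t\in[T/2,T']$. Since $\|\uu_x\|_{L^1}\le CH$, there is a time
$t_1\in[t-2\tau,t-\tau]$ at which $\|\uu_x(t_1)\|_{L^1}\le C/\tau$. Let
$a=\mu_iw$, so that $c\le a\le C\sqrt\Theta$. Let $z$ solve $z_t=(az_x)_x$ on
$(t_1,t)$ with $z(t_1)=u_i(t_1)$. By Lemma \ref{lin}(i) and Lemma \ref{Lexp},
$|u_i-z|\le C\tau^{1/30}$. By Lemma \ref{lin}(ii), the oscillation of $z(t)$ on an
interval of length $r$ is at most $C\Theta^{1/4}\tau^{-3/2}r^{c/\sqrt\Theta}$.
\end{proof}

\begin{Lemma}\label{LH1}
The temperature is bounded on $\Omega\times[0,T)$, and
\[
\sup_{t<T}\int(|\uu_x|^2+\theta_x^2)\,dx
+\int_0^T\!\!\int(|\sig_x|^2+\theta_t^2)\,dx\,dt\le C .
\]
\end{Lemma}

\begin{proof}
We work on $[T/2,T']$. The letters $A,A_1,A_2$ denote quantities of the form
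$C\Theta^N$, with $C$ and $N$ independent of $T'$. As in \cite{WZ,FHL}, we
estimate the total stress rather than $\uu_x$, and we test the temperature
equation with the time derivative of the Kirchhoff transform of $\theta$. This
avoids $v_x$.

Let $a_i=\mu_iw$ and $z_i=\sigma_i/a_i=u_{ix}-\delta_{i1}Pw/\mu_1$. Then
$z_{it}=\sigma_{ixx}-\delta_{i1}(Pw/\mu_1)_t$. Testing with $\sigma_i=a_iz_i$
gives
\begin{equation}\label{sigest}
\begin{aligned}
\frac d{dt}\int\frac{\sigma_i^2}{a_i}dx+2\int\sigma_{ix}^2dx
&=\int\Big(a_{it}z_i^2-2\delta_{i1}\sigma_1(Pw/\mu_1)_t\Big)dx\\
&\le A\int(1+|\uu_x|^2)(|\theta_t|+|\uu_x|)\,dx .
\end{aligned}
\end{equation}
Let $\vartheta=\frac23\theta^{3/2}$, so that $q=\kappa\vartheta_x$. Testing
\eqref{e3} with $2\vartheta_t=2w\theta_t$ gives
\begin{equation}\label{qest}
\frac d{dt}\int\frac{q^2}{\kappa}dx+2\int w\theta_t^2dx
\le C\int|\uu_x|q^2dx+A\int(1+|\uu_x|^2)|\theta_t|\,dx .
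\end{equation}
Both computations are justified in the class \eqref{class} by mollification in
time. Furthermore,
\[
\int q^4dx\le C\int q^3\vartheta_x\,dx=-3C\int\vartheta q^2q_x\,dx
\le A\|q\|_{L^4}^2\|q_x\|_{L^2}.
\]
By \eqref{e3}, it follows that
$\|q\|_{L^4}^2\le A(1+\|\theta_t\|_{L^2}+\|\uu_x\|_{L^4}^2)$. Put
\[
Y=\int\Big(\sum_i\frac{\sigma_i^2}{a_i}+\frac{q^2}\kappa\Big)dx .
\]
We add \eqref{sigest} and \eqref{qest}, and use Young's inequality together with
$|\uu_x|\le A(1+|\sig|)$. This yields
\begin{equation}\label{Yest}
\frac{dY}{dt}+\int(|\sig_x|^2+c\,\theta_t^2)\,dx
\le A_1\Big(1+\sum_i\int\sigma_i^4dx\Big).
\end{equation}

To estimate the right-hand side, let $\bar u_i(x)=r^{-1}\int_x^{x+r}u_i\,dy$ with
$0<r\le1$. Then $|u_i-\bar u_i|\le\omega(r)$ and $|\bar u_{ix}|\le C/r$. Writing
$u_{ix}=(u_i-\bar u_i)_x+\bar u_{ix}$ and integrating by parts, we get
\[
\int\sigma_i^4dx\le A\Big|\int\sigma_i^3u_{ix}\,dx\Big|+A\int|\sigma_i|^3dx
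\le A\,\omega(r)\int\sigma_i^2|\sigma_{ix}|\,dx+\frac Ar\int|\sigma_i|^3dx .
\]
By Young's inequality,
\begin{equation}\label{GN}
\sum_i\int\sigma_i^4dx\le A_2\,\omega(r)^2\int|\sig_x|^2dx+A_2r^{-4}.
\end{equation}
In Lemma \ref{Losc} we choose first $\tau$, and then $r^{c/\sqrt\Theta}$, of the
form $1/A$ and so small that $A_1A_2\,\omega(r)^2\le\frac12$. For this choice,
$\ln(1/r)\le C\sqrt\Theta\ln\Theta$. We insert \eqref{GN} into \eqref{Yest} and
integrate from $T/2$. Since the solution belongs to the class \eqref{class} on
$[0,T/2]$, we obtain
\begin{equation}\label{Ybound}
\sup_{t\le T'}Y+\int_0^{T'}\!\!\int(|\sig_x|^2+\theta_t^2)\,dx\,dt
\le\exp\big(C\sqrt\Theta\ln\Theta\big).
\end{equation}

On the other hand, Lemma \ref{Lexp} implies
\[
\max_\Omega e^{\varepsilon\theta/2}
\le C+C\Big(\int e^{\varepsilon\theta}dx\Big)^{1/2}\|\theta_x\|_{L^2}
\le C(1+Y^{1/2}).
\]
Together with \eqref{Ybound}, this gives $\Theta\le C\sqrt\Theta\ln\Theta$. Hence
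$\Theta$ is bounded independently of $T'$. The lemma follows by letting $T'\to T$
in \eqref{Ybound}.
\end{proof}

\begin{Lemma}\label{Lvx}
We have $\sup_{t<T}\|v_x\|_{L^2}\le C$.
\end{Lemma}

\begin{proof}
Differentiating \eqref{ell} in $x$ and using the bounds for $v$ and $\theta$, we
find
\[
|\ell(v)_{xt}|\le C\big(|\sigma_{1x}|+(1+|\sigma_1|)|\theta_x|+|\ell(v)_x|\big).
\]
By Lemma \ref{LH1}, $\|\theta_x\|_{L^2}\le C$ and
$\|\sigma_1\|_{L^\infty}\le C(1+\|\sigma_{1x}\|_{L^2})$. Therefore
\[
\|\ell(v)_{xt}\|_{L^2}\le C\big(1+\|\sigma_{1x}\|_{L^2}+\|\ell(v)_x\|_{L^2}\big).
\]
Gronwall's inequality and Lemma \ref{LH1} bound $\ell(v)_x=\mu_1v_x$ in $L^2$.
\end{proof}

If $T<\infty$, Lemmas \ref{Lv}, \ref{Lexp}, \ref{LH1} and \ref{Lvx} show that
$(v,\uu,\theta)$ is bounded in $H^1$ on $[0,T)$, and that $v-1$ and $\theta$ are
bounded away from zero there. The local theory then extends the solution beyond
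$T$, which contradicts maximality. Hence $T=\infty$. The estimate \eqref{growth}
is contained in Lemma \ref{Lcoll}, because $\nu\le h$. This proves
Theorem \ref{main}. \qed

\end{document}
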